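# The large $D$ limit of Hermitian multi-matrix models at every genus: contraction of 2-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of $D$ complex $N\times N$ matrices have a large $D$ limit in which the contribution of genus $h$ grows at most like $D^{1+h}$. For Hermitian matrices this bound fails, and it has been conjectured that removing the traces restores it. Even for the quartic model only $D^{1+2h}$ was known. I prove the conjecture for all single-trace interactions of order at most six and show that the exponent is attained at every genus. The proof treats Feynman diagrams as 2-graphs and finds a class of graph-like vertices, multi-trace ones included, which is stable under the required contractions. At arbitrary order I determine the largest admissible scaling of each interaction when traces are kept, which proves the conjecture for all bipartite interactions. For unrestricted interactions the bound fails from order eight on, and at order twelve the large $D$ limit can cease to exist at genus one.

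## 1 Tracelessness and the large $D$ limit

The diagrams of a matrix model are ordered by genus at large matrix size $N$ [1]. When $D$ matrices $X_\mu$ form a vector of $O(D)$, there is a second expansion parameter. Ferrari [2] found that the couplings can be enhanced with $D$ so that melonic diagrams survive, as they do in tensor models. The action is

$$S=ND\Big(\tfrac12\,\mathrm{tr}\,X_\mu X_\mu+\sum_\beta\lambda_\beta\,D^{\gamma_\beta}I_\beta(X)\Big),\tag{1.1}$$

where the $I_\beta$ are single-trace invariants. *Ferrari's scaling* is $\gamma_\beta=g(\beta)$, the genus of a coloured graph associated with $I_\beta$. For the tetrahedral interaction $\mathrm{tr}\,X_\mu X_\nu X_\mu X_\nu$, which occurs in Yang–Mills matrix models, $g=1/2$.

Amplitudes are sums of monomials $N^{2-2h}D^{y}$. Let $\eta(h)$ be the supremum of $y-1$ over the monomials in connected vacuum amplitudes with given $h$. A large $D$ expansion at genus $h$ requires $\eta(h)<\infty$. For complex matrices with $U(N)^2$ symmetry, $\eta(h)\le h$ [2].

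Gauge theories, however, have Hermitian matrices. Their planar limit is well behaved [3], but a ring of $k$ tetrahedral tadpoles has amplitude $N^0D^{1+k/2}$, so that $\eta(1)=\infty$. Only the traces of the matrices propagate along this ring. Azeyanagi, Ferrari, Gregori, Leduc and Valette [3] therefore proposed that the expansion exists at all genera for traceless matrices.

Carrozza, Ferrari, Tanasa and Valette [4] conjectured the precise value $\eta(h)=h$ for a large class of models. They proved it for the sextic wheel interaction and for a complex bipartite variant of the quartic model. For the traceless tetrahedral model itself they obtained $\eta(h)\le2h$. To my knowledge these are the best results so far.

In this work I prove the conjecture for that model and delimit its range.

1. For traceless matrices in Ferrari's scaling, $\eta(h)\le h$ for any combination of interactions of order at most six (Thm. 4.2). Equality holds for all $h$ if the tetrahedral interaction is present (Prop. 4.3).
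2. At any order there is an explicit exponent $\gamma^*(\beta)$ such that $\gamma_\beta\le\gamma^*(\beta)$ implies $\eta(h)\le h$. It is optimal when traces are kept, and it equals Ferrari's exponent for bipartite interactions (Thm. 5.2).
3. In the traceless theory with Ferrari's scaling, the bound fails for an interaction of order eight, and $\eta(1)=\infty$ for one of order twelve (Ex. 5.3 and 5.4).

All statements concern perturbation theory. The upper bounds hold diagram by diagram, so they also apply to matrix quantum mechanics and field theory, where each diagram acquires a factor independent of $N$ and $D$.

The framework is Thürigen's calculus of 2-graphs [5]. There, a connected subdiagram contracts to a single vertex whose structure is its boundary graph, even if that boundary is disconnected, and one works with sets of diagrams closed under contraction. I use this closure to control powers of $N$ and $D$ rather than ultraviolet divergences.

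Two further ingredients are borrowed. Removing two-point subdiagrams by irreducibility goes back to the proof [6] of the Klebanov–Tarnopolsky conjecture [7]; see also [8]. Bounding an index sum by orienting its graph from a source to a sink is an idea of Mingo and Speicher [9]. The gain over $\eta(h)\le2h$ comes from counting $D$ like $N^2$, whereas that bound amounts to counting $D$ like $N$.

Sec. 2 sets up the diagrams and Sec. 3 their contractions. The genus bound and its sharpness are proved in Sec. 4. Sec. 5 treats arbitrary order and ends with the two counterexamples.

## 2 Combinatorial setting: 2-graphs with three strands

Each matrix carries two matrix indices and one vector index. An interaction is thus described by a trivalent graph.

**Definition 2.1 (vertex graph).** A *vertex graph* of order $2p$ is a triple $\beta=(L,\sigma,\iota)$ consisting of a set $L$ of $2p$ *legs*, a permutation $\sigma$ of $L$ and a fixed-point free involution $\iota$ of $L$. The cycles of $\sigma$ are *traces*, the pairs $(\ell,\sigma\ell)$ are *corners* and the pairs $\{\ell,\iota\ell\}$ are *chords*.

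The invariant $I_\beta$ has a matrix at each leg, multiplied along the traces, and one summed vector index per chord. A *weighted vertex* is a pair $(\beta,c)$ with a coefficient $c=\pm N^xD^y$.

I write vertex graphs as words. For example, $(abab)$ is the tetrahedral vertex and $(aa)(bb)$ stands for $(\mathrm{tr}\,X_\mu X_\mu)^2$.

After rescaling $X\to X/\sqrt{ND}$, an interaction of order $2p$ in (1.1) has the coefficient

$$c_\beta=N^{1-p}D^{1+\gamma_\beta-p}.\tag{2.1}$$

Couplings and symmetry factors are left out of the amplitudes.

For a single trace, number the legs $1,\dots,2p$ cyclically. Let $F_1$ be the number of cycles which the chords form with the matching $\{1,2\},\{3,4\},\dots$, and $F_2$ the number they form with $\{2,3\},\dots,\{2p,1\}$. Ferrari's exponent is

$$g(\beta)=\tfrac12\,(p+1-F_1-F_2).\tag{2.2}$$

**Definition 2.2 (2-graph and amplitude).** A *vacuum 2-graph* $G$ is a finite set of weighted vertices with a fixed-point free involution $\alpha$ on the set of all their legs. The pairs of $\alpha$ are its *edges*. Its *matrix faces* are the $f$ cycles of $\sigma\alpha$. Its *vector faces* are the $\varphi$ closed chains of alternating chords and edges, so $\iota\alpha$ has $2\varphi$ cycles. For unconstrained Hermitian matrices, Wick's theorem gives the amplitude

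$$A_{\mathfrak u}(G)=N^fD^\varphi\prod_vc_v .$$

Traceless matrices have covariance $\delta_{\mu\nu}(\delta_{il}\delta_{jk}-N^{-1}\delta_{ij}\delta_{kl})$. The second term is the insertion of the double-trace vertex $\beta_0=(a)(a)$ with coefficient $-1/N$. Hence

$$A_{\mathfrak{su}}(G)=\sum_{K}A_{\mathfrak u}(G_K),\tag{2.3}$$

where $K$ runs over the sets of edges, and $G_K$ has a copy of $\beta_0$ inserted on each edge of $K$.

The matrix faces of $G_K$ are the faces of the ribbon graph $G$ with the edges $K$ deleted. Suppose $G$ is a connected diagram of (1.1) and this ribbon graph has $m$ components and total genus $h'$. By Euler's formula the term in (2.3) is then of order $N^{2-2h}$, with $h=h'+|K|-m+1\ge0$.

**Definition 2.3 (degree).** Set $\deg N^xD^y=x+2y$. The degree of a sum of monomials is the largest degree occurring in it after cancellations.

The degree of a product is the sum of the degrees. Since $\deg N^{2-2h}D^{1+\eta}=4+2(\eta-h)$,

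$$\eta(h)\le h\ \text{ for all }h\iff\deg A(G)\le4\ \text{ for all connected vacuum }G.\tag{2.4}$$

## 3 Contraction and tame vertices

Tadpoles generate vertices which are absent from the action. To follow them I use the contraction of [5].

**Definition 3.1 (contraction).** Let $H$ be a connected subgraph of $G$. In $G/H$ it is replaced by one weighted vertex. The legs of this vertex are those of $H$ which are not paired in $H$, and its corners and chords are the open strands of $H$. Its coefficient is the product of the coefficients in $H$, times $N$ for each closed matrix face and $D$ for each closed vector face of $H$.

By construction $A_{\mathfrak u}(G)=A_{\mathfrak u}(G/H)$. In the traceless theory one first expands the edges of $H$ as in (2.3), so $H$ contracts to a finite sum of weighted vertices. Every term with a trace of length one vanishes, because $\mathrm{tr}X_\mu=0$. This is the only cancellation needed below.

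**Definition 3.2 (tame vertex).** The *excess* of a weighted vertex of order $2p$ is $\kappa=2p+\deg c$. A corner or chord is *cut* by $S\subset L$ if exactly one of its two ends lies in $S$. Put

$$\mathrm{cut}(S)=\#\{\text{cut corners}\}+2\,\#\{\text{cut chords}\}.$$

The vertex is *tame* if $\kappa\le2$ and $\mathrm{cut}(S)\ge2\kappa$ for every nonempty proper subset $S$.

**Proposition 3.3.** *A single-trace vertex with $\gamma_\beta\le g(\beta)$ is tame.*

*Proof.* By (2.1) and (2.2), $\kappa\le4-F_1-F_2\le2$, with equality in the first step for Ferrari's scaling. The number of cut corners is even and at least two. So $\mathrm{cut}(S)\ge4$ unless $S$ is a cyclic interval and a union of chords, in which case $\mathrm{cut}(S)=2$.

Such an interval has even length. It is therefore a union of pairs of one of the two matchings, and so is its complement. The corresponding $F_i$ is at least two, whence $\kappa\le1$. ∎

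**Example 3.4 (orders two and four).** There are five vertex graphs of these orders without a trace of length one:

| vertex graph | $(aa)$ | $(abab)$ | $(ab)(ab)$ | $(aabb)$ | $(aa)(bb)$ |
|---|---|---|---|---|---|
| smallest cut | 4 | 4 | 4 | 2 | 0 |
| tame iff $\kappa\le$ | 2 | 2 | 2 | 1 | 0 |

The vertex $\beta_0$ of (2.3) has $\kappa=1$ and smallest cut $2$, so it is tame as well. In contrast, contracting a loop along a chord of the tetrahedral vertex in the theory with traces gives $(a)(a)$ with $\kappa=2$. This vertex is not tame, and it generates the ring mentioned in Sec. 1.

Let $\mathbf T$ consist of the tame vertices in the table, together with the single-trace vertices of order six with $\gamma_\beta\le g(\beta)$. A *loop* is an edge joining two legs of the same vertex.

**Proposition 3.5 (closure under loop contraction).** *In the traceless theory, contracting a loop at a vertex of $\mathbf T$ of order four or six gives a sum of vertices of $\mathbf T$.*

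*Proof.* Put $d=1$ if the two legs form a chord and $d=0$ otherwise. Put $u=2$ if they form a whole trace, $u=1$ if they are neighbours in a longer trace, and $u=0$ otherwise.

The first term of the covariance closes $u$ matrix faces and $d$ vector faces. The second erases both legs from their traces, with a factor $-1/N$. The two resulting excesses are

$$\kappa_1=\kappa-2+u+2d,\qquad \kappa_2=\kappa-3+2d+\mathbf 1_{\{u=2\}}.\tag{3.1}$$

Terms with a trace of length one are discarded.

*Order four.* A surviving term is $(aa)$, so it suffices to check $\kappa_1,\kappa_2\le2$. Always $\kappa_2\le\kappa$. Also $\kappa_1\le\kappa$ unless $d=1$ and $u\ge1$. This happens only for $(aabb)$, where $u=1$ and $\kappa\le1$, and for $(aa)(bb)$, where $u=2$ and $\kappa\le0$. In both cases $\kappa_1\le2$.

*Order six.* The second term is a single trace with $\kappa_2\le1$, hence tame. For the first term there are four cases.

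- If $d=u=0$, then $\kappa_1\le0$, which is tame for every entry of the table.
- If $d=0$ and $u=1$, the result is a single trace with $\kappa_1\le1$.
- If $d=u=1$, a chord between neighbouring legs is removed. This raises $\kappa$ by one and lowers $F_1+F_2$ by one. The result is a single trace which again satisfies $\kappa\le4-F_1-F_2$, so Prop. 3.3 applies.
- If $d=1$ and $u=0$, then $\kappa_1=\kappa$ and the trace splits in two. Lengths $1$ and $3$ are discarded. The result $(ab)(ab)$ is tame. The result $(aa)(bb)$ arises only from $(zaazbb)$, which has $F_1+F_2=4$ and thus $\kappa\le0$. ∎

**Proposition 3.6 (two-point subgraphs).** *Let $H$ be a connected subgraph joined to the rest of $G$ by exactly two edges. Let $\bar H$ be $H$ with its two free legs paired, and let $G'$ be $G$ with $H$ and these two edges replaced by a single edge. Then*

$$\deg A_{\mathfrak{su}}(G)=\deg A_{\mathfrak{su}}(\bar H)+\deg A_{\mathfrak{su}}(G')-4 .$$

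*Proof.* The only vertex graphs of order two are $(aa)$ and $(a)(a)$, and the second vanishes. Thus $H$ contracts to $s\cdot(aa)$, where $s$ is a sum of monomials. Consequently $A_{\mathfrak{su}}(G)=s\,A_{\mathfrak{su}}(G')$ and $A_{\mathfrak{su}}(\bar H)=s\,(N^2-1)D$. ∎

## 4 Ordered 2-graphs and the genus bound

The diagrams which admit neither of these contractions are estimated directly. Call $G$ a *block* if it is connected, has at least two vertices, and has no loop and no cut vertex.

I use the following theorem of Lempel, Even and Cederbaum [10]. For any adjacent vertices $s,t$ of a block, the vertices can be totally ordered so that $s$ is lowest, $t$ is highest, and every other vertex has both a lower and a higher neighbour.

**Proposition 4.1 (blocks).** *If $G$ is a block with tame vertices and $s,t$ are adjacent, then $\deg A_{\mathfrak u}(G)\le\kappa_s+\kappa_t$. Moreover $\deg A_{\mathfrak{su}}(G)\le4$, and all terms of (2.3) with $K\neq\emptyset$ have degree at most three.*

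*Proof.* Order the vertices as above. Let $S_v$ be the set of *downward* legs at $v$, those leading to a lower vertex.

A matrix face is a closed walk through corners. Since there are no loops, it visits at least two vertices. At its lowest vertex it uses a corner with two upward legs, and at its highest vertex a corner with two downward legs. So each matrix face contains at least two corners which are not cut by the sets $S_v$. Likewise each vector face contains at least two uncut chords.

Each corner and each chord lies on exactly one face. A vertex of order $2p_v$ has $2p_v$ corners and $p_v$ chords. Therefore

$$f+2\varphi\le\tfrac12\sum_v\big(4p_v-\mathrm{cut}(S_v)\big),$$

and adding the degrees of the coefficients gives

$$\deg A_{\mathfrak u}(G)\le\sum_v\big(\kappa_v-\tfrac12\mathrm{cut}(S_v)\big).\tag{4.1}$$

For $v\ne s,t$ the set $S_v$ is nonempty and proper, so the summand is nonpositive. The vertices $s$ and $t$ contribute $\kappa_s+\kappa_t\le4$.

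All vertices have even order, so $G$ has no bridge and each $G_K$ is again a block. Its vertices are tame by Ex. 3.4. If $K\ne\emptyset$, choose for $s$ a copy of $\beta_0$, which has $\kappa_s=1$. ∎

**Theorem 4.2 (genus bound).** *Every connected vacuum 2-graph with vertices in $\mathbf T$ satisfies $\deg A_{\mathfrak{su}}(G)\le4$. In particular, for traceless Hermitian matrices with any single-trace interactions of order at most six in Ferrari's scaling,*

$$\boxed{\ \eta(h)\le h\quad\text{for all }h\ge0.\ }$$

*Proof.* I use induction on the number of edges. With one edge, $G$ is a vertex $(aa)$ with a loop. Its amplitude is $c\,(N^2-1)D$ with $\deg c\le0$.

Now let $G$ have at least two edges. If it has a loop, then the loop sits at a vertex of order four or six. By Prop. 3.5 the amplitude is a sum of amplitudes of connected 2-graphs with vertices in $\mathbf T$ and fewer edges.

If $G$ has no loop and no cut vertex, Prop. 4.1 applies.

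Finally, let $w$ be a cut vertex. All orders are even, so each component of $G-w$ is attached to $w$ by a positive even number of edges. There are at least two components and at most six legs at $w$. Hence some component $H$ is attached by exactly two edges. In Prop. 3.6 both $\bar H$ and $G'$ have fewer edges than $G$, and the degree is at most $4+4-4$.

The statement on $\eta$ follows from Prop. 3.3 and (2.4). ∎

For the tetrahedral model the proof also identifies the terms of maximal degree. Call a block with $v$ tetrahedral vertices *leading* if $f+2\varphi=2v+4$. The analogous diagrams of the complex model were classified in [11].

**Proposition 4.3 (sharpness).** *Let all vertices of a connected vacuum 2-graph $G$ be tetrahedral with $\gamma=1/2$. The part of degree four of $A_{\mathfrak{su}}(G)$ is $A_{\mathfrak u}(G)$ if $G$ is leading, and zero otherwise. For every $h\ge0$, the monomial $\lambda^{2h+2}N^{2-2h}D^{1+h}$ has a nonzero coefficient in the free energy. Hence $\eta(h)=h$.*

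*Proof.* By (3.1), a loop at a tetrahedral vertex contracts to surviving terms $(aa)$ with $\kappa\le1$. These stay in $\mathbf T$ after multiplication by $N$. So a 2-graph with a loop has degree at most three.

The same holds if $G$ has a cut vertex, because $G'$ in Prop. 3.6 then has a loop. For a block, only $K=\emptyset$ can reach degree four, by Prop. 4.1, and $\deg A_{\mathfrak u}(G)=f+2\varphi-2v$. This proves the first claim.

At a given order in $\lambda$ all leading terms have the same sign, so one example for each $h$ suffices. Take $k=2h+2$ vertices $w_1,\dots,w_k$ with chords $\{1,3\}$ and $\{2,4\}$. Let $\sigma=(1234)$ at the odd vertices and $\sigma=(4321)$ at the even ones. Join the legs $2,4$ of $w_{2i-1}$ to the same legs of $w_{2i}$, and the legs $1,3$ of $w_{2i}$ to the same legs of $w_{2i+1}$, with indices modulo $k$.

There are four matrix faces, each running once around the ring, and $k$ vector faces. The amplitude is $A_{\mathfrak u}=N^{4-k}D^{k/2}=N^{2-2h}D^{1+h}$. ∎

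All genera therefore contribute when $D$ is comparable to $N^2$, and their sum converges.

**Corollary 4.4 (double scaling).** *In the traceless tetrahedral model let $N,D\to\infty$ with $D/N^2\to x\in(0,\infty)$. Every coefficient of the power series $(N^2D)^{-1}\log Z$ in $\lambda$ converges, and the limiting series has a positive radius of convergence.*

*Proof.* Only leading 2-graphs survive, each with a factor $x^h$. A vector face of a block contains at least two chords, so $\varphi\le v$ and $h\le v/2$. The combinatorial weight of a ribbon graph with $v$ vertices is at most $4^v$. It remains to bound the number of leading 2-graphs by $C^v$.

Order a leading 2-graph as in Prop. 4.1. Equality holds throughout that proof, so every face has exactly one local maximum. Also, no vertex has just two neighbouring legs as its downward legs, since these would have cut $6$. Thus the downward legs at each vertex are connected through uncut corners and chords.

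Choose one downward edge at each vertex other than $s$. These edges form a spanning tree. Record this plane tree with the other legs left unpaired. For each leg, record also the cyclic pattern of upward and downward legs at both ends of its edge. There are at most $C^v$ such records.

The record determines the remaining edges by the following rule. Take the maximum of a face at which one leg lies on a known edge and the other leg $\ell$ does not. Follow the face from the known edge to the first unknown edge. If the record shows a maximum of this face at the far end of that edge, then the edge ends at $\ell$, because the maximum is unique.

The rule always applies at the lowest vertex with an unknown downward edge. Repeating it recovers the 2-graph. ∎

## 5 Interactions of arbitrary order and the range of the conjecture

From order eight on, a cut vertex need not produce a two-point subgraph. A different argument is available at every order. It is based on the closure of a vertex along its own chords.

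**Definition 5.1 (two-sided chords).** Let $V(\beta)$ be the number of cycles of $\sigma\iota$. For a single trace, $h_\beta=\frac12(p+1-V(\beta))$ is the genus of the ribbon graph obtained by pairing the legs along the chords. A chord $\{\ell,\iota\ell\}$ is *two-sided* if $\ell$ and $\iota\ell$ lie in different cycles of $\sigma\iota$. Put

$$\gamma^*(\beta)=\begin{cases}h_\beta&\text{if all chords are two-sided,}\\ h_\beta-1&\text{otherwise.}\end{cases}$$

A single trace is *bipartite* if each chord joins an even and an odd leg.

**Theorem 5.2 (admissible scalings).** *Consider (1.1) with single-trace interactions of any orders.*

1. *If $\gamma_\beta\le\gamma^*(\beta)$ for all interactions, then $\eta(h)\le h$ for all $h$, with or without traces.*
2. *If $\gamma_\beta>\gamma^*(\beta)$ for some interaction, the bound fails in the theory with traces. It also fails in the traceless theory if all chords of that interaction are two-sided.*
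3. *Bipartite interactions have $\gamma^*(\beta)=g(\beta)$. Any combination of them in Ferrari's scaling therefore satisfies $\eta(h)\le h$.*

*Proof.* For any weighted vertex define $\delta$ by

$$\deg c=4-2p-V-2\delta .$$

Then $\delta=h_\beta-\gamma_\beta$ for the interactions, and $\delta=1$ for $\beta_0$.

(1) By (2.3) it suffices to bound $\deg A_{\mathfrak u}(G)$ for connected $G$ in which every vertex has $\delta\ge0$, and every vertex with a chord that is not two-sided has $\delta\ge1$.

Let $P,Q$ be permutations of $m$ points which generate a group with $k$ orbits. Euler's inequality [12] states that $P$, $Q$ and $PQ$ have at most $m+2k$ cycles in total. Apply it to $P=\sigma\iota$ and $Q=\iota\alpha$, for which $PQ=\sigma\alpha$. It gives

$$\sum_vV_v+2\varphi+f\le\sum_v2p_v+2k ,$$

and therefore

$$\deg A_{\mathfrak u}(G)\le2k-2\sum_v(V_v-2+\delta_v).\tag{5.1}$$

The orbits are unions of cycles of $P$. To count them, add the vertices one at a time along a spanning tree of $G$. The first vertex contributes at most $V_v$ orbits.

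Suppose a new vertex is attached by its leg $\ell$ to an older leg $\ell'$. Then $Q\ell=\iota\ell'$ and $Q\ell'=\iota\ell$. So the cycles of $P$ through $\ell$ and through $\iota\ell$ both join older orbits. The new vertex contributes at most $V_v-2$ further orbits if this chord is two-sided, and at most $V_v-1$ otherwise. Hence $k\le2+\sum_v(V_v-2+\delta_v)$, and (5.1) is at most four.

(2) The one-vertex 2-graph with $\alpha=\iota$ has $\deg A_{\mathfrak u}=4-2\delta$, which exceeds four if $\delta<0$.

If all chords are two-sided, this term survives in the traceless theory. Indeed, deleting one edge lowers the number of faces by one, and each further deletion raises it by at most one. So the terms of (2.3) with $K\neq\emptyset$ are smaller by at least $N^{-2}$.

Now let $\beta$ have a chord which is not two-sided, and let $\delta<1$. In the theory with traces, contract loops along all other chords. The result is $(a)(a)$, since the chord of $(aa)$ is two-sided. It has $V-1$ closed matrix faces and $p-1$ closed vector faces, so its coefficient has degree $1-2\delta$. A ring of $r$ such vertices has degree $2+r(2-2\delta)$, which is unbounded.

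(3) For a bipartite trace, $\sigma\iota$ preserves the parity of legs while $\iota$ reverses it. So all chords are two-sided. The cycles of $\sigma\iota$ on the even legs correspond to the $F_1$ cycles in (2.2), and those on the odd legs to the $F_2$ cycles. Thus $V=F_1+F_2$ and $h_\beta=g(\beta)$. ∎

The wheel $(abcabc)$ is bipartite, so part (3) contains the bound of [4] for this interaction. The tetrahedral vertex has $\gamma^*=0$. Its enhancement to $\gamma=1/2$ in Thm. 4.2 is therefore entirely due to tracelessness.

For traceless matrices and an interaction of order at least eight with a chord that is not two-sided, I do not determine the largest admissible exponent. The following two examples show that Ferrari's exponent is in general too large.

In both, $t^a$ is an orthonormal basis of the traceless Hermitian matrices, so that

$$\sum_at^aYt^a=\mathrm{tr}(Y)\,\mathbb 1-\frac YN,\qquad\sum_a\mathrm{tr}(t^aY)\,\mathrm{tr}(t^aY')=\mathrm{tr}(YY')-\frac{\mathrm{tr}Y\,\mathrm{tr}Y'}N.\tag{5.2}$$

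**Example 5.3 (failure at order eight).** The vertex $(zabczcba)$ has $F_1=F_2=1$. Hence $g=3/2$, and its coefficient is $N^{-3}D^{-3/2}$.

Contract loops along the chords $z$ and $b$, which gives a factor $D^2$. Denote the basis matrices on the remaining legs by $a_1,c_1,c_2,a_2$, in this order. By (5.2) the remaining tensor is

$$M_{(a_1a_2),(c_1c_2)}=\mathrm{tr}(a_1a_2c_2c_1)+\frac{\mathrm{tr}(a_2a_1c_1c_2)}{N^2}-\frac{\mathrm{tr}(a_1c_1)\,\mathrm{tr}(a_2c_2)}N-\frac{\mathrm{tr}(a_1a_2)\,\mathrm{tr}(c_1c_2)}N .$$

The first term is the Gram matrix of the products $t^at^b$. It has the same nonzero spectrum as the map $Y\mapsto\sum_{a,b}t^at^b\,\mathrm{tr}(t^bt^aY)$, which multiplies traceless matrices by $N-2/N$. The second term is positive semidefinite, the third is $-1/N$ times the identity, and the fourth has rank one. So $M$ is Hermitian and has at least $N^2-2$ eigenvalues not smaller than $N-3/N$.

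Form a ring of an even number $k$ of such vertices, joining the legs $c_1,c_2$ of each to the legs $a_1,a_2$ of the next. This creates $k$ further vector faces, and

$$A_{\mathfrak{su}}=N^{-3k}D^{3k/2}\,\mathrm{Tr}M^k\ \ge\ N^{2-2k}D^{3k/2}\,(1-o(1))\qquad(N\to\infty).$$

For $k=4$ the power $D^6$ thus occurs at some genus $h\le4$, where $\eta(h)\ge5>h$. The order six in Thm. 4.2 cannot be raised.

**Example 5.4 (no large $D$ limit at genus one).** The vertex $(abc\,\mu\nu\rho\,cba\,\rho\nu\mu)$ has $F_1=F_2=1$. Hence $g=5/2$, and its coefficient is $N^{-5}D^{-5/2}$. The cycles of $\sigma\iota$ are

$$(1,10,7,4),\quad(2,9),\quad(3,8),\quad(5,12),\quad(6,11).$$

All chords are two-sided and $h_\beta=1$. The proof of Thm. 5.2(2) gives a term $N^0D^{7/2}$ in the traceless theory. It survives in the free energy at first order, since no other pairing has six vector faces.

Higher orders give unbounded powers of $D$ at the same genus. Contract loops along $a,b,c$, which gives a factor $D^3$. The first map in (5.2) multiplies the identity by $N-1/N$ and traceless matrices by $-1/N$. With $Y_x=t^{x_1}t^{x_2}t^{x_3}$, the remaining tensor is therefore

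$$M_{xy}=\frac{(N-1/N)^3}{N}\,\mathrm{tr}Y_x\,\overline{\mathrm{tr}Y_y}-\frac{\Gamma_{xy}}{N^3},$$

where $\Gamma$ is the Gram matrix of the traceless parts of the $Y_x$.

By (5.2), $\sum_x|\mathrm{tr}Y_x|^2=N^3-3N+2/N$ and $\mathrm{Tr}\,\Gamma\le N^4$. Consequently $\mathrm{Tr}M^k=N^{5k}(1+O(N^{-2}))$. A ring of $k$ such vertices has three further vector faces, so its amplitude is

$$A_{\mathfrak{su}}=N^{-5k}D^{3+k/2}\,\mathrm{Tr}M^k=D^{3+k/2}\big(1+O(N^{-2})\big).$$

Thus $\eta(1)=\infty$ although the matrices are traceless. The mode running around this ring is the composite trace $\mathrm{tr}\,X_\mu X_\nu X_\rho$, which the condition $\mathrm{tr}X_\mu=0$ does not remove.
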